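# Reed–Muller Codes over the Reals: Stable and Error-Resilient Computing at the Optimal Runtime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computational polarization attains the optimal runtime of coded computing with a real Hadamard transform, assuming exact arithmetic and correct responses. We show that its condition number under the quantile freezing rule grows at least polynomially in the number $N$ of workers, and that the Reed–Muller freezing rule removes this defect. A real Reed–Muller code of any fixed rate $R$, observed on a random fraction $q>R$ of its coordinates, has condition number $O(1/(q-R))$ and the same mean-square noise amplification as a Haar-random code. It can therefore be decoded to accuracy $\epsilon$ in $O(N\log N\log(1/\epsilon))$ operations at every rate below capacity. A linear program also corrects a constant fraction of randomly located errors with arbitrary values, and any fraction below $1/2$ at a small enough constant rate. Our main tool is a row sampling theorem that replaces the logarithmic factor of the matrix Chernoff bound by a condition on sets of $(\log N)^{1+\gamma}$ rows. It also yields that the optimal number of additions for a stable encoder is $\Theta(N\log\log N)$.

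## I. Introduction

Large computations are divided among many workers, some of which are late. Coded computing [2] protects a linear task against these stragglers by encoding $K$ subtasks into $N$, so that a subset of the responses determines the result. If the runtimes are independent with distribution function $F$, then asymptotically no code of rate $R=K/N$ can finish before time $F^{-1}(R)$. Pilanci [1] attained this runtime with computational polarization, a real-valued polar code [3] that is encoded and decoded with $O(N\log N)$ additions.

That guarantee concerns the rank of a matrix. In practice all workers return rounded values, and some return wrong ones. Accuracy then depends on conditioning, which is a well-known obstacle to using algebraic codes over the reals [4], [5]. One would like an explicit code with optimal runtime, near-linear complexity, noise amplification independent of $N$, and tolerance of wrong answers.

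We show that the polar choice of Hadamard columns does not give such a code, and that the Reed–Muller choice does.

### A. Overview of Our Results

We first prove that the quantile rule of [1] has condition number $N^{\Omega(1)}$ whenever a constant fraction of the workers is missing (Proposition 1). We then prove that real Reed–Muller codes have bounded condition number at every rate below the erasure capacity, which gives a near-linear time decoder (Theorem 1). In the same regime they correct a constant fraction of randomly located errors in polynomial time (Theorem 2). To our knowledge, neither kind of decoder was known for constant-rate Reed–Muller codes on the Boolean cube over any field.

Theorem 1 follows from a general criterion. An incoherent code is stable up to capacity if no codeword is nearly supported on $(\log N)^{1+\gamma}$ coordinates (Theorem 3). The exponent cannot be taken below $1$. The criterion rests on a sampling theorem with no logarithmic loss (Theorem 4). We also use it to determine the order of the encoding complexity of stable codes (Theorem 5).

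### B. Prior Work

Soleymani, Jamali and Mahdavifar [6] proposed real Reed–Muller codes for coded computing and evaluated a decoder numerically. Their stability theorem concerns random sign matrices. The mean-square value in Theorem 1 is the one predicted by the MANOVA law for random subframes [7], [8], which was applied to coded computing in [9]. A limiting spectral law does not control the smallest singular value.

Binary Reed–Muller codes achieve capacity under optimal decoding [10], [11]. The erasure result implies full rank over the reals but gives no useful bound on conditioning. The algorithm of Saptharishi, Shpilka and Volk [12] corrects a constant fraction of errors for degree $O(\sqrt{\log N})$. At constant rate its guarantee covers at most $N^{0.82}$ errors. Quasilinear decoding at capacity is known for tensor products of binary Reed–Muller codes [13]. Sampling thresholds for subspaces of low-degree functions are studied in [14].

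Rudelson's sampling theorem [15] requires rate $O(1/\log N)$ in our setting. Random paving [16] requires coherence below $1/\log N$. Error correction by linear programming goes back to Candès and Tao [17]. Chen et al. recently proved recovery on random supports of linear size for subsampled unitary matrices [18], and for projections whose centered columns have $\ell_4$ norm $O(N^{-1/4})$ [19]. Constant-rate Reed–Muller codes have coherence of order $(\log N)^{-1/2}$ and satisfy none of these hypotheses.

Our proofs borrow several devices:

- decoupling [16] and union bounds over connected sets [20];
- dual certificates built from Neumann series [21];
- spread subspaces [22];
- repeated truncation [23], used for the null space property in [18];
- Gaussian walks with frozen coordinates [24].

### C. Notation

We write $\ell=\log N$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. For a set $A$ of coordinates, $D_A$ is the coordinate projection, and $v_A=D_Av$. For a matrix $L$ with $N$ rows and real $n\ge1$, put
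$$\rho_n(L)=\max_{|A|\le n}\|D_AL\|.$$
Thus $\rho_1(L)$ is the largest row norm. We write $S\sim\mathrm{Ber}(q)$ if $S$ contains each coordinate independently with probability $q$.

An event holds *with overwhelming probability* (w.o.p.) if it has probability $1-N^{-\omega(1)}$. The parameters $R,q,p,\gamma,\eta,\epsilon$ are fixed, and $N$ is sufficiently large in terms of them.

## II. Preliminaries

### A. Problem Setting

A code is a matrix $G\in\mathbb R^{N\times K}$ with orthonormal columns, where $K/N\to R\in(0,1)$. Its range is $\mathcal C$, and $P=GG^T$. Worker $x$ applies a linear function $f$ to the combination $\sum_kG_{xk}\mathsf A_k$ of the data blocks. Fix one output entry of $f$, and let $a\in\mathbb R^K$ collect its values on the $K$ blocks. The responses are
$$y=Ga+e,$$
where $e$ contains rounding errors and faults.

At a deadline $t$, the set of finished workers is $S\sim\mathrm{Ber}(q)$ with $q=F(t)$. Put
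$$H_S=G^TD_SG,\qquad \sigma(S)=\lambda_{\min}(H_S)^{1/2}.$$
The least squares estimate $H_S^{-1}G^Ty_S$ has error at most $\|e_S\|/\sigma(S)$, and the received rows have condition number at most $1/\sigma(S)$. The variance of white noise is amplified by $K^{-1}\operatorname{tr}H_S^{-1}$. A code attains the optimal runtime *stably* if $\sigma(S)$ stays bounded away from zero for every $q>R$.

### B. Hadamard Codes and Freezing Rules

Let $N=2^m$. A *Hadamard code* has
$$G_{x\omega}=N^{-1/2}(-1)^{x\cdot\omega},\qquad x\in\{0,1\}^m,\quad\omega\in\mathcal A\subseteq\{0,1\}^m .$$
The indices outside $\mathcal A$ are *frozen*. Up to scaling and the order and signs of the rows, this is the encoder of [1]. Index $\omega$ is a virtual worker whose distribution function $F_\omega$ is obtained by reading $\omega_1,\dots,\omega_m$ in order. A bit $1$ applies the slow step $F\mapsto F^2$, and a bit $0$ applies the fast step $F\mapsto 2F-F^2$.

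The *quantile rule* keeps the $K$ indices most likely to finish by the time $t^*$ at which $F(t^*)=K/N$.

The *Reed–Muller rule* keeps the indices with $|\omega|\le r$, that is, with at most $r$ slow steps. It does not depend on $F$. Its codewords are the real polynomials of degree at most $r$ on $\{0,1\}^m$.

## III. Achieving the Optimal Runtime Stably

### A. The Quantile Rule

**Proposition 1.** *For every $R,q\in(0,1)$ there is $\beta>0$ such that, under the quantile rule, the received rows have condition number at least $N^\beta$ w.o.p.*

This is a property of the code, so changing the decoder does not help. The code has a word that is nearly supported on $O(\log N)$ workers, and some translate of that set is entirely missing.

### B. The Reed–Muller Rule

**Theorem 1 (Stragglers).** *Consider real Reed–Muller codes with rates tending to $R\in(0,1)$. There is $c_R>0$ such that, for every $q\in(R,1)$ and $S\sim\mathrm{Ber}(q)$,*
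$$\sigma(S)\ge c_R\,(q-R)\quad\text{w.o.p.},\tag{1}$$
$$\frac1K\operatorname{tr}H_S^{-1}\longrightarrow\frac{1-R}{q-R}\quad\text{in probability}.\tag{2}$$

**Remark 1.** For a Haar-random $G$, the limit of $\sigma(S)$ is $\sqrt{q(1-R)}-\sqrt{R(1-q)}$, which is also of order $q-R$. The limit in (2) is the Haar value as well. The proof shows that no code has a smaller one.

**Remark 2.** Suppose that tasks are assigned by a uniformly random permutation, independent of the runtimes. For $q'>q$, the first $q'N$ responses can then be coupled to contain a $\mathrm{Ber}(q)$ set w.o.p. Hence (1) also covers heterogeneous and dependent runtimes.

### C. Decoding

Multiplication by $H_S$ takes two fast Hadamard transforms. By (1), Chebyshev iteration computes the least squares estimate to relative accuracy $\epsilon$ in
$$O_R\!\left(\frac{N\log N}{q-R}\,\log\frac2\epsilon\right)$$
operations per output entry. No matrix needs to be factored when $S$ changes.

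### D. Faulty Workers

Now let each worker in $S$ be faulty independently with probability $p$. The faulty set $E\subseteq S$ is unknown to the decoder, which solves the linear program
$$\hat a\in\arg\min_{a'}\|(y-Ga')_S\|_1.\tag{3}$$

**Theorem 2 (Stragglers and errors).** *Consider real Reed–Muller codes with rates tending to $R\in(0,1)$, and let $q\in(R,1]$. There are $p>0$ and $C<\infty$ such that w.o.p., simultaneously for all $a$ and $e$,*
$$\|G(\hat a-a)\|_1\le C\,\|e_{S\setminus E}\|_1.\tag{4}$$
*Moreover, for any given $p<1/2$ and $q\in(0,1]$, the conclusion holds for all sufficiently small $R>0$.*

**Remark 3.** The faulty values may depend on the data, on $S$ and on $E$. If the other workers are exact, then $\hat a=a$. Random locations are necessary, because the code has words of weight $2^{m-r}=N^{1/2+o(1)}$.

The proofs are given in Section VI.

## IV. A Local Criterion for Stability

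### A. Incoherent and Spread Codes

A sequence of codes is *incoherent* if $\max_{x,y}|(P-RI)_{xy}|\to0$, at any speed. Following [22], a code is *$(d,\eta)$-spread* if
$$\|c_{A^c}\|\ge\eta\|c\|\qquad\text{for all }c\in\mathcal C,\ |A|\le d.$$

**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. Suppose that the codes are incoherent and $(\ell^{1+\gamma},\eta)$-spread for some $\gamma,\eta>0$. Then for every $q\in(R,1)$ we have $\sigma(S)\ge c_0\eta(q-R)$ w.o.p., and (2) holds.*

The spread condition is nearly necessary. Put $\ell_q=\ell/(2\log\frac1{1-q})$. A set of at most $\ell_q$ workers is disjoint from $S$ with probability at least $N^{-1/2}$. Therefore
$$\text{among any }N^{3/4}\text{ fixed disjoint sets of size at most }\ell_q,\text{ one misses }S\text{ w.o.p.}\tag{5}$$

**Lemma 1.** *If a Hadamard code has a unit codeword with $\|c_{A^c}\|\le\eta$ and $1\le|A|\le\ell_q$, then $\sigma(S)\le\eta$ w.o.p.*

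*Proof.* The code is invariant under translations of the cube, and $A$ has at least $N/|A|^2$ disjoint translates. Apply (5). ∎

### B. Row Sampling without the Logarithm

**Theorem 4.** *Let $\gamma>0$, $p\in(0,1)$, $\epsilon\in(0,1]$, and $\alpha=(\epsilon/5120)^6$. Suppose that $L$ has $N$ rows, $\|L\|\le1$, and*
$$\rho_n(L)\le\alpha\sqrt p\qquad\text{for }n=\ell^{1+\gamma}.$$
*Then for $S\sim\mathrm{Ber}(p)$ we have $\|L^TD_SL-pL^TL\|\le\epsilon p$ w.o.p., uniformly in $L$.*

**Remark 4.** The matrix Chernoff bound requires squared row norms of order $p/\log N$. Here they may be a constant multiple of $p$. The theorem fails when $n$ is a small multiple of $\ell$: take the columns of $L$ to be normalized indicators of disjoint blocks, and use (5).

The proof squares a hypothetical counterexample. Each squaring loses a constant factor in the deviation, while the local norms decrease doubly exponentially. They eventually become so small that the usual logarithmic bound gives a contradiction.

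### C. The Cost of Stability

**Theorem 5.** *Fix $0<R<q<1$.*

1. *For $N$ a power of two, there is an explicit code of rate $R+o(1)$ that satisfies (1) and (2). Up to scaling, its matrices $G$ and $G^T$ can be applied with $O(N\log\log N)$ additions and subtractions.*
2. *Suppose that a circuit of additions and subtractions computes $M\in\mathbb Z^{N\times K}$, where $K/N\to R$. If the rows in $S\sim\mathrm{Ber}(q)$ have bounded condition number with probability tending to one, then the circuit has $\Omega(N\log\log N)$ gates.*

## V. Conclusion

Changing the freezing rule preserves the runtime and the encoder of computational polarization, and adds numerical stability and error correction. Several questions remain. Our methods use the geometry of $\mathbb R^N$ and do not decode binary Reed–Muller codes. We have not determined the largest $p$ in Theorem 2, or shown that (3) can be solved in near-linear time. We also keep $q-R$ fixed and treat only linear computations.

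## VI. Proofs

Facts A–F are classical and are stated in the Appendix.

### A. Proof of Theorem 4

Write $\Delta=D_S-pI$ and $\Phi(L,M)=\mathbb E\|L^T\Delta M\|$. The function $\Phi$ is symmetric.

**Lemma 2.** *For any $L,M$, $n\ge1$ and $t>0$, with probability at least $1-2e^{-t^2/4}$,*
$$\|L^T\Delta M\|\le2\Phi(L,M)+\rho_n(L)\rho_n(M)+t\|L\|\|M\|/\sqrt n .$$

*Proof.* Apply Fact A to the event $\|L^T\Delta M\|\le2\Phi(L,M)$. The diagonal matrix $\Delta-\mathbb E_\nu\Delta'$ has entries $\pm\pi_x$. They have modulus at most $1$, and at most $n$ of them exceed $t/\sqrt n$ in modulus. These entries give the second term, and the remaining entries give the third. ∎

The next lemma reduces the cost of a union bound over sparse vectors from about $N^n$ to $N\ell^{O(n)}$.

**Lemma 3.** *Fix $k$. Let $T$ be a symmetric $N\times N$ matrix with $\|T\|\le1$ whose entries are polynomials of degree at most $k$ in the indicators of $S$. For $1\le n\le\ell^5$, there is a deterministic set $\mathcal V$ of at most $N\ell^{C_kn}$ unit vectors, each with at most $n$ nonzero entries, such that w.o.p.*
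$$\max_{|A|\le n}\|D_ATD_A\|\le2\max_{v\in\mathcal V}|v^TTv|+\ell^{-20}.$$

*Proof.* Fact B with moment $\ell^2$ shows that w.o.p. $|T_{xy}|\le\ell^{k+1}(\mathbb ET_{xy}^2)^{1/2}$ for all $x,y$. Put $b=\ell^{-k-26}$, and join $x\ne y$ by an edge if $\mathbb ET_{xy}^2>b^2$. Since $\sum_yT_{xy}^2\le1$, this deterministic graph has degrees at most $b^{-2}$.

Nonadjacent pairs have $|T_{xy}|\le\ell^{-25}$. Hence $D_ATD_A$ is within $\ell^{-20}$ of its block diagonal part over the connected components of $A$. A connected set of size at most $n$ is traced by a walk of at most $2n$ steps, so there are at most $N(1+b^{-2})^{2n}$ such sets. On the unit sphere of each, take a $1/4$-net with at most $9^n$ points. The norm of a symmetric matrix is at most twice the maximum modulus of its quadratic form on such a net. ∎

Let $L_0$ be the matrix in the theorem. We may assume that it has at most $N$ columns. Put $s=p+\Phi(L_0,L_0)\in[p,2]$. Call $L$ a *descendant* if $L=L_0U$ with $\|U\|\le1$. Since $\Delta^2=(1-2p)\Delta+p(1-p)I$, every descendant satisfies
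$$\mathbb E\|L^T\Delta^2L\|\le s.\tag{6}$$

**Lemma 4 (Squaring).** *Let $L,M$ be descendants, and suppose that $\phi=\Phi(L,M)$ satisfies $\phi\ge\ell^{-1}$ and $\phi^2\ge2s\rho_1(M)^2$. Let $1\le n'\le n\le\ell^5$ and $\delta=(\log\ell)\sqrt{(\ell+n')/n}$. Then there is a descendant $M'$ with $\Phi(L,M')\ge\phi/32$ and*
$$\rho_{n'}(M')\le\frac{2\rho_{n'}(M)}{\phi}\Big[\rho_n(L)\big(2\sqrt p+\rho_n(M)\big)+\delta\Big]+\ell^{-9}.\tag{7}$$

*Proof.* Jensen's inequality gives $\phi^2\le\mathbb E\|L^T\Delta MM^T\Delta L\|$. By (6), the diagonal of $MM^T$ contributes at most $s\rho_1(M)^2\le\phi^2/2$. Let $\Delta'$ be an independent copy of $\Delta$, and define the following functions of $\Delta'$:
$$Y=MM^T\Delta'L,\qquad V=\Phi(L,Y),\qquad Z=\phi+\|M^T\Delta'L\|.$$
Fact C gives $\mathbb EV\ge\phi^2/8$, and $\mathbb EZ=2\phi$. Thus $\mathbb E(V-\phi Z/32)\ge\phi^2/16$. Since $V\le1$, the event $V\ge\phi Z/32$ has probability at least $\ell^{-2}/16$. On this event, $M'=Y/Z$ is a descendant with $\Phi(L,M')\ge\phi/32$.

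It suffices to prove that (7) holds w.o.p. Lemma 3, applied to $YY^T$, gives
$$\rho_{n'}(Y)\le2\max_{v\in\mathcal V}\|Y^Tv\|+\ell^{-10}.$$
For $v\in\mathcal V$, we have $Y^Tv=L^T\Delta'u$, where $u=MM^Tv$. Moreover,
$$\|u\|\le\rho_{n'}(M),\qquad\rho_n(u)\le\rho_n(M)\rho_{n'}(M),\qquad\mathbb E\|L^T\Delta'u\|^2\le p\,\rho_1(L)^2\|u\|^2 .$$
Apply Lemma 2 to $L$ and the column $u$, with $t=(\log\ell)\sqrt{\ell+n'}$. A union bound over $\mathcal V$ leaves failure probability $N^{-\omega(1)}$. Dividing by $Z\ge\phi$ gives (7). ∎

*Proof of Theorem 4.* We may assume $\gamma\le1$. It suffices to show that $\Phi(L_0,L_0)<\epsilon p/4$, since Lemma 2 with $t=\epsilon p\sqrt n/4$ then gives the theorem. Suppose otherwise. Then $\Phi(L_0,L_0)\ge fs$, where $f=\epsilon/5$.

*Step 1: reduce both matrices.* Put $a_j=\alpha^{(3/2)^j}$ for $j\ge-1$. Since $\alpha^{1/6}=2^{-10}f$ and $(3/2)^j\ge1+j/2$,
$$16\cdot32^j\,a_j^{1/6}\le f\qquad(j\ge0).\tag{8}$$
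Let $\beta=\gamma/10$, and let $J$ be the first index with $a_J\le\ell^{-\beta}$. Then $J=O(\log\log\ell)$ and $a_J\ge\ell^{-3\beta/2}$. Define $n_0=\ell^{1+\gamma}$ and $n_{j+1}=n_ja_j^2/\log^3\ell$. Because $\prod_{0\le j<J}a_j\ge a_J^2$, we have $n_J\ge\ell^{1+3\beta}$.

Starting from $M_{-1}=M_0=L_0$, we construct descendants such that, for $0\le j\le J$,
$$\Phi(M_j,M_{j-1})\ge32^{-j}fs,\qquad\rho_{n_j}(M_i)\le a_i\sqrt s\quad(i=j-1,j).$$
For the inductive step, apply Lemma 4 with $(L,M,n,n')=(M_j,M_{j-1},n_j,n_{j+1})$. Its hypotheses follow from (8) and $32^{J}=\ell^{o(1)}$. Also $\delta\le a_j\sqrt{2/\log\ell}\le a_js$. By (7) and (8),
$$\rho_{n_{j+1}}(M_{j+1})\le8\cdot32^jf^{-1}a_j^{5/3}\sqrt s+\ell^{-9}\le a_{j+1}\sqrt s .$$
We end with $L=M_J$ and $M=M_{J-1}$ satisfying
$$\Phi(L,M)\ge\ell^{-o(1)},\qquad\rho_{\ell^{1+3\beta}}(L)\le2\ell^{-\beta},\qquad\rho_1(M)\le\ell^{-\beta/2}.$$

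*Step 2: reduce the rows.* Keep $L$ fixed, and apply Lemma 4 repeatedly with $n=\ell^{1+3\beta}$ and $n'=1$. Each application gives $\rho_1(M')\le\ell^{-\beta+o(1)}\rho_1(M)+\ell^{-9}$, and the hypotheses persist. After $\lceil4/\beta\rceil$ applications we have $\rho_1(M)\le\ell^{-3}$, and hence $\rho_{\ell^4}(M)\le\ell^{-1}$.

Apply the lemma once more with $L$ and $M$ exchanged, $n=\ell^4$ and $n'=1$. This gives $L'$ with $\rho_1(L')\le\ell^{-1+o(1)}$ and $\Phi(L',M)\ge\ell^{-o(1)}$. Fact D gives $\Phi(L',M)\le\ell^{-1/2+o(1)}$, a contradiction. ∎

### B. Proof of Theorem 3

We first express a fixed linear functional of a codeword through its received coordinates. Put $\Lambda=(1-R)/(q-R)\ge1$.

**Lemma 5.** *Suppose that the codes are incoherent. For every $\epsilon>0$ there is $C=C(R,q,\epsilon)$ such that every $u\in\mathbb R^N$ has a random vector $w$, supported on $S\sim\mathrm{Ber}(q)$, with*
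$$\mathbb E\|w\|^2\le(\Lambda+\epsilon)\|u\|^2,\qquad\mathbb E\|P(u-w)\|^2\le\epsilon\|u\|^2,\qquad\mathbb E\|w\|_4^4\le C\|u\|_\infty^2\|u\|^2 .$$

*Proof.* Assume $\|u\|=1$. All estimates below are uniform in $u$. Put
$$W=\frac{P-RI}{\sqrt{R(1-R)}},\qquad\Xi=\operatorname{diag}(\xi_x)=\frac{D_S-qI}{\sqrt{q(1-q)}}.$$
Then $W^2=I+bW$ for a constant $b$. The entries of $W$ are $o(1)$, so its rows have squared norm at most $2$. Define $f_0=u$ and
$$f_k(x)=\sum W_{xx_k}\xi_{x_k}W_{x_kx_{k-1}}\cdots W_{x_2x_1}\xi_{x_1}u_{x_1},$$
where $x_1,\dots,x_k$ are distinct and different from $x$. Thus $f_k(x)$ is multilinear and homogeneous of degree $k$, and it does not involve $\xi_x$.

The difference $\varepsilon_k=W\Xi f_{k-1}-f_k$ is the same sum over distinct tuples that contain $x$. Distinct monomials are orthonormal, and each arises from at most $k!$ tuples. Cauchy–Schwarz therefore gives, for fixed $k$,
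$$\mathbb E\|\varepsilon_k\|^2\le k!\,k\,2^{k-1}\max_{x,y}W_{xy}^2=o(1),\qquad\mathbb Ef_k(x)^2\le k!\,2^k\|u\|_\infty^2.\tag{9}$$
Independence from $\xi_x$ gives $\mathbb E\|\Xi f_k\|^2=\mathbb E\|f_k\|^2$ and $\mathbb E\langle\Xi f_k,f_{k+1}\rangle=0$. Using $W^2=I+bW$, we obtain
$$\mathbb E\|W\Xi f_k\|^2=\mathbb E\|f_k\|^2+b\,\mathbb E\langle\Xi f_k,\varepsilon_{k+1}\rangle .$$
By induction, $\mathbb E\|f_k\|^2=1+o(1)$.

Let $\zeta=\sqrt{R(1-q)/(q(1-R))}<1$. Since $PW=\sqrt{(1-R)/R}\,P$,
$$q^{-1}PD_Sf_k=Pf_k+\zeta P(f_{k+1}+\varepsilon_{k+1}).$$
Set $w=q^{-1}D_S\sum_{k<k_0}(-\zeta)^kf_k$. The sum for $Pw$ telescopes, so $\mathbb E\|P(u-w)\|^2\le\zeta^{2k_0}+o(1)$. This is at most $\epsilon$ for a large constant $k_0$. Different degrees are orthogonal, so
$$\mathbb E\|w\|^2=\frac1q\sum_{k<k_0}\zeta^{2k}\,\mathbb E\|f_k\|^2\le\frac{1+o(1)}{q(1-\zeta^2)}=\Lambda+o(1).$$
The fourth moment bound follows from (9) and Fact B. ∎

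**Lemma 6.** *Suppose in addition that the codes are $(d,\eta)$-spread, with $d$ a positive integer. For every $\epsilon>0$ there is $c_1=c_1(R,q,\eta,\epsilon)>0$ with the following property. For each fixed unit vector $v$, with probability at least $1-2e^{-c_1d}$, some $w$ supported on $S$ satisfies*
$$\|w\|^2\le12\Lambda/\eta^2,\qquad\|P(v-w)\|\le\epsilon .$$

*Proof.* Let $\mathcal B=\{u:\|u\|\le1,\ \|u\|_\infty\le d^{-1/2}\}$. Take a nonzero codeword $c$. Let $A$ index its $d$ largest entries in modulus, and put $h=\|c_{A^c}\|\ge\eta\|c\|$. If all entries outside $A$ have modulus at most $h/\sqrt d$, then $c_{A^c}/h$ lies in $\mathcal B$ and has inner product $h$ with $c$. Otherwise $\operatorname{sign}(c_A)/\sqrt d\in\mathcal B$ has inner product at least $h$ with $c$.

By separation, $P\mathcal B$ contains the ball of radius $\eta$ in $\mathcal C$. Hence there is $u\in\eta^{-1}\mathcal B$ with $Pu=Pv$.

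By Lemma 5 and Markov's inequality, a family of sets $S'$ of probability at least $1/2$ has vectors $w'$, supported on $S'$, with
$$\|w'\|^2\le12\Lambda/\eta^2,\qquad\|P(v-w')\|\le\epsilon/2,\qquad\|w'\|_4^4\le C'/d .$$
Apply Fact A to this family, and put $\bar w=\mathbb E_\nu w'$ and $w=\bar w_S$. The first two bounds pass to $\bar w$ by convexity. For $x\notin S$, Cauchy–Schwarz gives $\bar w_x^2\le\pi_x\,\mathbb E_\nu w_x'^2$. Hence
$$\|\bar w-w\|^2\le\|\pi\|\,(\mathbb E_\nu\|w'\|_4^4)^{1/2}\le t\sqrt{C'/d}.$$
Choose $t=(\epsilon^2/4)\sqrt{d/C'}$. ∎

*Proof of Theorem 3.* Assume $\gamma\le1$, and put $p=(q-R)/2$. Couple $S$ so that it contains independent sets $S_1\sim\mathrm{Ber}(R+p)$ and $S_2\sim\mathrm{Ber}(p)$. Let $\alpha$ be the constant of Theorem 4 for $\epsilon=1/2$, and define
$$\theta=\alpha\eta p/16,\qquad L=\theta\,G(H_{S_1}+\theta^2I)^{-1/2}.$$
Then $\|L\|\le1$ and $\|D_{S_1}L\|\le\theta$. Apply Lemma 6 to $S_1$, for which $\Lambda\le1/p$, with $d=\lfloor\ell^{1+\gamma}\rfloor$ and accuracy $\alpha\sqrt p/4$. For each fixed unit $v$, with probability at least $1-2e^{-c_1d}$,
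$$\|L^Tv\|\le\theta\|w\|+\|P(v-w)\|\le\alpha\sqrt p/2.\tag{10}$$

Approximate $h\mapsto\theta^2/(h+\theta^2)$ within $\alpha^2p/10$ by a polynomial $\psi:[0,1]\to[0,1]$. Then $T=G\psi(H_{S_1})G^T$ is within $\alpha^2p/10$ of $LL^T$. Apply Lemma 3 to $T$ with $n=\ell^{1+\gamma/2}$. Since $n\log\ell=o(d)$, inequality (10) holds on all of $\mathcal V$ w.o.p. Thus
$$\rho_n(L)^2\le\left(\tfrac12+\tfrac3{10}\right)\alpha^2p+\ell^{-20}\le\alpha^2p .$$
Condition on $S_1$ and apply Theorem 4 to $S_2$. We obtain $L^T(D_{S_2}-pI)L\succeq-\frac p2I$ w.o.p., which rearranges to
$$H_{S_2}+\frac p{2\theta^2}H_{S_1}\succeq\frac p2I .$$
Both $H_{S_1}$ and $H_{S_2}$ are at most $H_S$, and $2\theta^2\le p$. Hence $H_S\succeq\theta^2I/2$, which proves the bound on $\sigma(S)$.

We turn to (2). Fix $\delta>0$ and put $\tau=N^{-1}\mathbb E\operatorname{tr}(H_S+\delta I)^{-1}$. Changing one indicator changes this trace by at most $1/\delta$, so the normalized trace concentrates around $\tau$.

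If $a=G^Tw+z$ with $w$ supported on $S$, then $a^T(H_S+\delta I)^{-1}a\le\|w\|^2+\|z\|^2/\delta$. Lemma 5 with $u=Ga$ therefore gives $\limsup\tau\le R\Lambda$. We also have $H_S^{-1}\preceq(1+\delta/\sigma(S)^2)(H_S+\delta I)^{-1}$. Letting $\delta\to0$ proves the upper bound in (2).

The lower bound holds for any code. Let $g_x^T$ be row $x$ of $G$, and let $h_x=g_x^T(H_{S\setminus\{x\}}+\delta I)^{-1}g_x$. This is independent of whether $x\in S$. The quantity $g_x^T(H_S+\delta I)^{-1}g_x$ equals $h_x/(1+h_x)$ for $x\in S$ and $h_x$ otherwise. Summing it over $S$ gives
$$R':=\frac qN\sum_x\mathbb E\frac{h_x}{1+h_x}=\frac KN-\delta\tau .$$
Summing it over all $x$ and applying Jensen's inequality gives
$$\tau\ge R'+\frac{(1-q)R'}{q-R'}=\frac{R'(1-R')}{q-R'}.$$
Whenever $\tau\le R\Lambda$, we have $R'=R-O(\delta)+o(1)$. Thus $\liminf\tau\ge R\Lambda-O(\delta)$, and letting $\delta\to0$ completes the proof. ∎

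### C. Proof of Theorem 1

**Lemma 7.** *Reed–Muller codes with rates tending to $R\in(0,1)$ are incoherent. Moreover, there is a symmetric matrix $Q$ with*
$$Qc=c\ \ (c\in\mathcal C),\qquad\|Q\|\le\Gamma,\qquad\rho_1(Q)\le\Gamma\sqrt R,\qquad\max_{x,y}|Q_{xy}|\le\ell^{-10}.\tag{11}$$
*The constant $\Gamma\ge1$ depends only on $\max(R,1/2)$.*

*Proof.* Let $\omega$ be uniform on the cube, and put $J=|\omega|$ and $Y=(2J-m)/\sqrt m$. For a function $\varphi$ on $\{0,\dots,m\}$, consider the matrix with entries $\mathbb E\,\varphi(J)(-1)^{(x+y)\cdot\omega}$. Its eigenvalues are the values of $\varphi$, and its squared row norms equal $\mathbb E\varphi(J)^2$. Its entries depend only on the distance $k$ between $x$ and $y$, so they have modulus at most
$$\|\varphi\|_\infty\binom mk^{-1/2}.\tag{12}$$

The choice $\varphi=1[J\le r]$ gives $P$. Its diagonal is $K/N$, and its entry at distance $m$ has modulus $2^{-m}\binom{m-1}r=o(1)$. Together with (12), this proves incoherence.

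Choose a constant $y_0$ that exceeds $(2r-m)/\sqrt m$ for all large $m$. For $R\le1/2$, take $y_0=1$. Let $\mathcal I=[y_0,y_0+1]$. For each parity $b\in\{0,1\}$, choose a polynomial $\pi_b$ of degree at most $20$ such that
$$\mathbb E\big[\pi_b(Y)Y^i;\ Y\in\mathcal I,\ J\equiv b\big]=\mathbb E\big[Y^i;\ J\le r,\ J\equiv b\big]\qquad(0\le i\le20).$$
By the de Moivre–Laplace theorem, the matrix of this system converges to half the Gaussian moment matrix on $\mathcal I$, which is positive definite. The right sides are $O(\sqrt R)$ by Cauchy–Schwarz. Hence $\pi_b$ exists and is $O_{y_0}(\sqrt R)$ on $\mathcal I$.

Let $Q$ be the matrix associated with
$$\varphi=1[J\le r]-1[Y\in\mathcal I]\,\pi_{J\bmod2}(Y).$$
The first three properties in (11) follow. Conditional on $J$, a character of weight $k$ averages to a polynomial of degree $k$ in $J$, a normalized Krawtchouk polynomial. A character of weight $m-k$ averages to $(-1)^J$ times the same polynomial. The entries of $Q$ at distances $k\le20$ and $k\ge m-20$ therefore vanish. By (12), all other entries are $O(m^{-21/2})$. ∎

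*Proof of Theorem 1.* If $c\in\mathcal C$ and $|A|\le\ell^2$, then
$$\|c_A\|=\|D_AQc\|\le\ell^{-8}\|c_A\|+\Gamma\|c_{A^c}\|.$$
The code is therefore $(\ell^2,1/(2\Gamma+1))$-spread, and Theorem 3 applies. ∎

### D. Proof of Theorem 2

Let $Q$ satisfy (11). Write $z\equiv z'$ if $Pz=Pz'$, so that $Qz\equiv z$. The seminorm
$$\|z\|_*=\sup\{\langle z,c\rangle:c\in\mathcal C,\ \|c\|_1\le1\}$$
depends only on the class of $z$ and is at most $\|z\|_\infty$.

Let $B_t$ be a standard Brownian motion in $\mathbb R^N$. A random vector has *type $(h,\lambda)$* if it equals $\int_0^1L_t\,dB_t$ for a predictable $L_t$ with $\rho_1(L_t)\le h$ and $\|L_t\|\le\lambda$.

**Lemma 8 (Truncation).** *Let $z$ have type $(h,\lambda)$, and let $b>0$. Suppose that $h\ge\ell^{-1}$ and $b,\lambda\le\ell$. Then there are $w$ with $\|w\|_\infty\le b$ and $z'$ of type $(7\Gamma\lambda h^2/b^2,\ \Gamma\lambda)$ such that $z\equiv w+z'$ w.o.p. If a row of $L_t$ vanishes identically, the corresponding entry of $w$ is zero.*

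*Proof.* Obtain $w_t$ from $\int_0^tL_s\,dB_s$ by stopping each coordinate when it first reaches $\pm b$. Let $X_t$ be the set of coordinates stopped before time $t$, and put $w=w_1$. Then
$$z-w=\int_0^1D_{X_t}L_t\,dB_t\equiv\int_0^1QD_{X_t}L_t\,dB_t.\tag{13}$$
Row $x$ of the last integrand has squared norm at most $\lambda^2U_t(x)$, where
$$U_t(x)=b^{-4}\sum_yQ_{xy}^2\,w_t(y)^4 .$$

Put $\theta=\Gamma h^2/b^2$. By Itô's formula and Cauchy–Schwarz, the drift of $U_t(x)$ is at most
$$6h^2b^{-4}\sum_yQ_{xy}^2w_t(y)^2\le6\theta\sqrt{U_t(x)}.$$
Its martingale part has quadratic variation at most
$$16\lambda^2b^{-2}\sum_yQ_{xy}^4\le16\lambda^2b^{-2}\Gamma^2\ell^{-20}.$$
By Fact F, the martingale part ever exceeds $\theta^2$ with probability at most $e^{-\ell^4/32}$. Thus w.o.p., for every $x$, the supremum $U^*$ of $U_t(x)$ satisfies $U^*\le6\theta\sqrt{U^*}+\theta^2$, so $U^*\le49\theta^2$.

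Define $z'$ by inserting the indicator of $\{\max_xU_t(x)\le49\theta^2\}$ into the last integral in (13). ∎

**Lemma 9.** *For every $\epsilon,\lambda>0$ there is $h_0=h_0(\epsilon,\lambda,\Gamma)>0$ such that every $z$ of type $(h_0,\lambda)$ satisfies $\|z\|_*\le\epsilon$ w.o.p.*

*Proof.* Put $h_j=h_0^{(3/2)^j}$, $\lambda_j=\Gamma^j\lambda$ and $b_j=h_j^{1/8}$. Choose $h_0<1$ so small that $\sum_jb_j\le\epsilon/2$ and $7\Gamma\lambda_jh_j^{1/4}\le1$ for all $j$. Lemma 8 with threshold $b_j$ then turns type $(h_j,\lambda_j)$ into a remainder of type $(h_{j+1},\lambda_{j+1})$.

Iterate until $h_j<\ell^{-1}$. This takes $O(\log\log\ell)$ steps, so $\lambda_j\le\ell$ throughout. By Fact F, the last remainder has an entry larger than $\epsilon/2$ in modulus with probability at most $2Ne^{-\epsilon^2\ell^2/8}$. ∎

Let $g=B_1$, independent of all the random sets. The suprema involving $g$ below are at most $\|g\|$. A bound on them that holds w.o.p. therefore also bounds their expectation, up to $o(1)$.

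**Lemma 10.** *Let $\mathcal K$ be a symmetric set of codewords with $\|c\|_1\le1$, and let $T\sim\mathrm{Ber}(u)$. Then w.o.p.*
$$\sup_{c\in\mathcal K}\big|\|c_T\|_1-u\|c\|_1\big|\le12\,\mathbb E\sup_{c\in\mathcal K}\langle g_T,c\rangle+\ell^{-1}.$$

*Proof.* Fact E bounds the mean of the left side by half the first term on the right. By (11), $\|c\|_\infty\le\ell^{-10}$ on $\mathcal K$, and hence $\|c\|\le\ell^{-5}$. The left side is therefore a convex $\ell^{-5}$-Lipschitz function of the indicator of $T$. Apply Fact A, with $t=\ell^4$, to the event that it is at most twice its mean. ∎

*Proof of Theorem 2.*

*Step 1: mass on a random set.* For every $\epsilon>0$ there is $\delta=\delta(\epsilon,\Gamma)>0$ such that, if $uR\le\delta$ and $T\sim\mathrm{Ber}(u)$, then w.o.p.
$$\big|\|c_T\|_1-u\|c\|_1\big|\le\epsilon\|c\|_1\qquad\text{for all }c\in\mathcal C.\tag{14}$$
Indeed, (11) and Hoeffding's inequality give $\rho_1(QD_T)^2\le\Gamma^2Ru+\ell^{-1}$ w.o.p. For small $\delta$, conditional on such a $T$, Lemma 9 applies to $QD_Tg\equiv g_T$ and gives $\|g_T\|_*\le\epsilon/13$ w.o.p. Lemma 10 then proves (14).

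*Step 2: mass on the received set.* For every $q>R$ there is $\kappa>0$ such that w.o.p.
$$\|c_S\|_1\ge\kappa\|c\|_1\qquad\text{for all }c\in\mathcal C.\tag{15}$$
Put $u=(q-R)/2$ and $\epsilon=u/50$. Let $S$ contain independent sets $S_1\sim\mathrm{Ber}(R+u)$ and $S_2\sim\mathrm{Ber}(u)$. By Theorem 1, we may condition on an $S_1$ with $\sigma(S_1)\ge\sigma$, a positive constant. Then
$$g\equiv D_{S_1}GH_{S_1}^{-1}G^Tg,$$
and the right side has type $(1/\sigma,1/\sigma)$.

Apply Lemma 8 with a constant threshold $b$ so large that Lemma 9 applies to the remainder. The truncated vector is supported on $S_1$. Hence w.o.p.
$$\langle g,c\rangle\le b\|c_{S_1}\|_1+\epsilon\|c\|_1\qquad\text{for all }c\in\mathcal C .$$
Let $\mathcal K=\{c\in\mathcal C:\|c\|_1\le1,\ \|c_{S_1}\|_1\le\epsilon/b\}$. By Jensen's inequality,
$$\mathbb E\sup_{\mathcal K}\langle g_{S_2},c\rangle\le\mathbb E\sup_{\mathcal K}\langle g,c\rangle\le2\epsilon+o(1).$$
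Lemma 10 shows that w.o.p. every $c\in\mathcal K$ with $\|c\|_1=1$ has $\|c_{S_2}\|_1\ge u-25\epsilon=u/2$. Every other codeword with $\|c\|_1=1$ has $\|c_{S_1}\|_1>\epsilon/b$. This proves (15).

*Step 3: decoding.* The faulty set has marginal law $\mathrm{Ber}(pq)$. For small enough $p$, (14) gives $\|c_E\|_1\le\frac\kappa4\|c\|_1$. With (15), we obtain w.o.p.
$$\|c_{S\setminus E}\|_1-\|c_E\|_1\ge\kappa'\|c\|_1\qquad\text{for all }c\in\mathcal C,\tag{16}$$
where $\kappa'=\kappa/2$.

For the last assertion of the theorem, let $p<1/2$ and $q$ be given, and put $\epsilon=q(1-2p)/4$. The constant $\Gamma$ is absolute for $R\le1/2$. For small $R$, (14) therefore applies to both $S$ and $E$, and it gives (16) with $\kappa'=\epsilon$.

Finally, let $c=G(\hat a-a)$. Optimality in (3) gives $\|(e-c)_S\|_1\le\|e_S\|_1$. The triangle inequality on $E$ and on $S\setminus E$ yields
$$\|c_{S\setminus E}\|_1-\|c_E\|_1\le2\|e_{S\setminus E}\|_1 .$$
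Together with (16), this proves (4). ∎

### E. Proof of Proposition 1

Let $R_N=K/N$ and $Z_\omega=1-F_\omega(t^*)$. Along a uniformly random path, $Z$ starts at $1-R_N$ and moves to $Z\pm Z(1-Z)$. Conditional on $Z$, one step multiplies $Z(1-Z)$ on average by $1-Z(1-Z)\ge3/4$. As in [1], it multiplies $\sqrt{Z(1-Z)}$ on average by
$$\tfrac12\Big(\sqrt{Z(1+Z)}+\sqrt{(1-Z)(2-Z)}\Big)\le\sqrt{3/4}.$$

Since $\sum_\omega Z_\omega=N-K$,
$$2\sum_{\omega\in\mathcal A}Z_\omega=\sum_{\omega\in\mathcal A}Z_\omega+\sum_{\omega\notin\mathcal A}(1-Z_\omega)\ge\sum_\omega Z_\omega(1-Z_\omega)\ge NR_N(1-R_N)(3/4)^m .$$
The set $\mathcal A$ holds the smallest values of $Z$. Every frozen index therefore has $Z_\omega\ge z_0:=\frac12R_N(1-R_N)(3/4)^m$.

Choose $k$ with $2^k\le\ell_q<2^{k+1}$, and consider the indices whose first $k$ bits are zero. After these $k$ steps the process equals $z=(1-R_N)^{2^k}=N^{-\Omega(1)}$. Apply Markov's inequality separately to $\{Z_\omega>1/2\}$ and $\{z_0\le Z_\omega\le1/2\}$. The frozen fraction $\delta$ among these indices satisfies
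$$\delta\le2z+\sqrt{2/z_0}\,(3/4)^{(m-k)/2}\sqrt z=N^{-\Omega(1)}.$$

Let $v$ be the normalized indicator of $A=\{x:x_{k+1}=\dots=x_m=0\}$. Its Hadamard transform has constant modulus on these indices and vanishes elsewhere. Thus $\|v-Pv\|^2=\delta$. Lemma 1, applied to $Pv/\|Pv\|$, gives $\sigma(S)^2\le\delta/(1-\delta)$ w.o.p. On the other hand, $\|D_SG\|^2\ge|S|/N\ge q/2$ w.o.p. ∎

### F. Proof of Theorem 5

For the first part, choose a power of two $b\in[\ell^3,2\ell^3)$. Take the Hadamard code of length $b^2$ whose index set is a union of $\lceil Rb\rceil$ lines through the origin of $\mathbb F_b^2$. A nontrivial additive character is trivial on exactly one such line in the plane, and it sums to zero on each of the others. Every entry of $P-RI$ is therefore $O(1/b)$.

The direct sum of $N/b^2$ copies is incoherent and has $\|D_APD_A\|\le R+o(1)$ for $|A|\le\ell^2$. It is thus $(\ell^2,\sqrt{(1-R)/2})$-spread, and Theorem 3 applies. The transform takes $2N\log_2b=O(N\log\log N)$ additions and subtractions.

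For the second part, suppose first that every row and column of $M$ has at most $\ell_q$ nonzero entries. A greedy choice gives at least $K/\ell_q^2$ columns with disjoint supports. By (5), one of them vanishes on $S$, contrary to the hypothesis.

Hence some row or column has more than $\ell_q$ nonzero integer entries, and $\|D_SM\|^2\ge q\ell_q/2$ with probability at least $q-o(1)$. The bound on the condition number then gives $\lambda_{\min}(M^TM)=\Omega(\ell)$.

By Morgenstern's argument [25], every minor of a matrix computed with $s$ additions and subtractions has modulus at most $2^s$. The Cauchy–Binet formula gives
$$\Omega(\ell)^K\le\det(M^TM)\le2^N4^s,$$
so $s=\Omega(N\log\ell)$. ∎

## Appendix

We collect the classical results used above.

**Fact A (Convex distance [26]).** Let $\mathcal G$ be a family of sets with probability at least $1/2$ under $\mathrm{Ber}(p)$. With probability at least $1-2e^{-t^2/4}$ over $S\sim\mathrm{Ber}(p)$, there is a probability measure $\nu$ on $\mathcal G$ such that the vector $\pi_x=\nu\{S':x\in S\triangle S'\}$ satisfies $\|\pi\|\le t$.

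**Fact B (Hypercontractivity [27, Ch. 10]).** If $f$ has degree at most $k$ in independent Bernoulli$(p)$ variables, then $(\mathbb E|f|^s)^{1/s}\le(C_ps)^{k/2}(\mathbb Ef^2)^{1/2}$ for $s\ge2$.

**Fact C (Decoupling).** For independent centered variables $\Delta_x$, an independent copy $\Delta'_x$, and matrices $T_{xy}$,
$$\mathbb E\Big\|\sum_{x\ne y}\Delta_x\Delta_yT_{xy}\Big\|\le4\,\mathbb E\Big\|\sum_{x,y}\Delta_x\Delta'_yT_{xy}\Big\|.$$
Indeed, the left sum is four times the average, over uniform subsets $A$, of the sum over $x\in A$ and $y\notin A$. Each such sum has the law of a conditional expectation of the right sum.

**Fact D (Matrix Bernstein [28, Thm. 6.1.1]).** If $L$ and $M$ have $N$ rows, at most $N$ columns, and norm at most $1$, then
$$\Phi(L,M)\le C\sqrt\ell\,\max\{\rho_1(L),\rho_1(M)\}+C\ell\,\rho_1(L)\rho_1(M).$$

**Fact E (Symmetrization and contraction [29, Chs. 4, 6]).** For a bounded symmetric set $\mathcal K\subset\mathbb R^N$, a set $T\sim\mathrm{Ber}(u)$, and an independent standard Gaussian vector $g$,
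$$\mathbb E\sup_{c\in\mathcal K}\big|\|c_T\|_1-u\|c\|_1\big|\le4\sqrt{\pi/2}\;\mathbb E\sup_{c\in\mathcal K}\langle g_T,c\rangle .$$

**Fact F (Exponential martingale inequality).** A continuous martingale that starts at zero and has total quadratic variation at most $v$ ever exceeds $t$ with probability at most $e^{-t^2/(2v)}$.
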